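# Optimal degeneration and Hodge theorems for the Dolbeault cohomology of almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirici and Wilson proved that the Frölicher spectral sequence of a maximally non-integrable almost complex manifold of dimension 4 or 6 degenerates at $E_2$. We find the optimal statement in every dimension $2n\ge 6$: it degenerates at $E_{n-1}$, and in general no earlier. For a generic structure it degenerates by page $n/3+O(n^{1/3})$. In every dimension $2n\ge8$ we construct closed non-integrable examples that degenerate at $E_1$. Finally, we determine exactly the bidegrees in which the Cirici–Wilson harmonic inclusion is always an isomorphism.

## 1. Introduction

Let $(M,J)$ be an almost complex manifold of real dimension $2n$. On complex forms $d=\bar\mu+\bar\partial+\partial+\mu$, where $\bar\mu$ is tensorial of bidegree $(-1,2)$. The *rank* of $J$ at a point is the complex rank of $\bar\mu:\Lambda^{1,0}\to\Lambda^{0,2}$. The structure is *maximally non-integrable* if this rank is maximal everywhere. For $n\ge3$ this means rank $n$.

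Cirici and Wilson [CW] define $H^{p,q}_{\rm Dol}=H^q(H^{p,*}_{\bar\mu},\bar\partial)$ and construct a spectral sequence
$$E_1^{p,q}=H_{\rm Dol}^{p,q}\Rightarrow H^{p+q}(M;\mathbb C),\qquad d_r^{p,q}:E_r^{p,q}\to E_r^{p+r,q-r+1}.$$
Let $\rho=\rho(M,J)$ be the least $r\geq1$ such that $d_s=0$ for all $s\ge r$.

### Previous results

To my knowledge, the best previous results are the following.

* **Degeneration.** Maximally non-integrable 4- and 6-manifolds have $\rho\le2$ [CW, Theorem 6.6]. So do all closed almost complex 4-manifolds [CW2]. Among integrable structures of all dimensions, $\rho$ is unbounded [BR].
* **Finiteness.** On a closed manifold, $H^{p,q}_{\rm Dol}$ is finite-dimensional for $q\in\{0,n\}$ [CW, Proposition 4.10]. Coelho, Placini and Stelzig [CPS] proved that $H_{\rm Dol}$ is infinite-dimensional if $2n\in\{4,6\}$ and the rank is maximal somewhere. Hence, on a closed 4-manifold, finite-dimensionality of $H_{\rm Dol}$ and $\rho=1$ are each equivalent to integrability.
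* **Harmonic forms.** Suppose $M$ is closed and almost Hermitian, and $\bar\mu$ has constant rank in each bidegree. Then a space of harmonic forms $\mathcal H^{p,q}_{\bar\partial_{\bar\mu}}$, recalled in §7, injects into $H^{p,q}_{\rm Dol}$ [CW, Theorem 4.17]. Surjectivity is proved in [CW] for $q\in\{0,n\}$, for $(p,q)=(0,1)$, and in some further bidegrees on maximally non-integrable 4- and 6-manifolds. The analogue for invariant forms holds on nilmanifolds [CW] and solvmanifolds [ST]. Whether surjectivity always holds is asked in [CW, Remark 4.18].

### New results

**Theorem A.** *Let $n\ge3$.*

1. *Every maximally non-integrable $2n$-manifold, compact or not, has $\rho\le n-1$.*
2. *The bound is optimal. The $2n$-torus has a maximally non-integrable structure for which $d_{n-2}^{1,n-2}$ has infinite rank. For $n\ge5$, every homotopy class of almost complex structures on every closed $2n$-manifold contains such a structure.*
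3. *The rank hypothesis is optimal. The $2n$-torus has a structure of constant rank $n-1$ with $\rho=n$.*

In particular, $E_2$-degeneration for maximally non-integrable structures fails in every dimension above six.

**Theorem B.** *Let $M$ be a closed $2n$-manifold, $n\ge2$.*

1. *Every almost complex structure on $M$ has $\rho\le n$, and $d_r^{p,q}$ has finite rank unless*
$$1\le r\le q\le n-1,\qquad 0\le p\le n-r.\tag{1}$$
2. *Every homotopy class contains a structure for which all the differentials in the range (1) have infinite rank, so that $\rho=n$. Every integrable structure is a $C^\infty$-limit of such structures.*
3. *Suppose $n=3k+j$ with $k\ge1$, $j\ge0$ and $(j+1)\binom{j+2}2>n$. For a $C^1$-open and $C^\infty$-dense set of structures, $H_{\rm Dol}^{p,q}=0$ whenever $|p-q|>k+j$, and $\rho\le k+j+1$. Consequently, for every $n$, an open dense set of structures has $\rho\le n/3+n^{1/3}+3$.*

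**Theorem C.** *For every $n\ge4$ there is a closed $2n$-dimensional nilmanifold with a nowhere integrable invariant almost complex structure such that $\rho=1$. Its Dolbeault cohomology is finite-dimensional and is computed by invariant forms. For $n=16$ and for every $n\ge51$ there is such an example that is maximally non-integrable.*

**Theorem D.** *Fix $n\geq 2$ and $0\le p,q\le n$. The injection $\mathcal H^{p,q}_{\bar\partial_{\bar\mu}}\to H^{p,q}_{\rm Dol}$ is an isomorphism for all closed almost Hermitian $2n$-manifolds with $\bar\mu$ of constant rank in each bidegree if and only if $q\in\{0,1,n\}$. For each $n\ge3$ there is a single such almost complex manifold on which surjectivity fails for every compatible metric, every $p$, and every $2\le q\le n-1$.*

Thus the question of Cirici and Wilson has a positive answer in dimension 4 and a negative answer in every higher dimension.

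The upper bounds A(1) and B(1) extend the bidegree arguments of [CW, CW2]. The small-divisor mechanism behind Theorems C and D is classical for vector fields on tori [GW] and for toroidal groups (see [FRR]). I do not know whether Theorem C has an analogue for $n=3$. The constant $1/3$ and the numbers $16$ and $51$ are not claimed to be optimal.

## 2. Preliminaries

Let $A^{p,q}$ denote the smooth $(p,q)$-forms, and put $G^p=\bigoplus_{i\ge p}A^{i,*}$. This is the $p$-th power of the ideal generated by the $(1,0)$-forms. We have $dG^p\subset G^{p-1}$ and $G^{n+1}=0$. The Hodge filtration of [CW, Definition 3.2] is
$$F^p=\{a\in G^p: da\in G^p\}.$$
The standard description of its spectral sequence therefore reads
$$Z_r^p=\{a\in G^p:da\in G^{p+r}\},\qquad E_r^p=\frac{Z_r^p}{Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}},\qquad d_r[a]=[da].\tag{2}$$
Here $E_r^{p,q}$ is the part of $E_r^p$ of total degree $p+q$, and pages are indexed by $r\ge1$. Since $E_1=H_{\rm Dol}$ [CW, Theorem 3.8], all pages vanish outside $0\le p,q\le n$.

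We also use [CW, Proposition 4.10]: on a closed almost Hermitian manifold and for $q\in\{0,n\}$, the space $E_1^{p,q}$ is finite-dimensional, and each class has a representative annihilated by $\bar\partial,\bar\mu,\bar\partial^*,\bar\mu^*$.

Write $H_x^{p,q}$ for the cohomology of $\bar\mu$ on the fibre at $x$.

**Lemma 2.1.** *If $H_x^{p,q}=0$ for all $x$, then $E_r^{p,q}=0$ for all $r\ge1$.*

*Proof.* Choose a Hermitian metric. The bundle map $\Delta=\bar\mu\bar\mu^*+\bar\mu^*\bar\mu$ is invertible on $\Lambda^{p,q}$. If $u=\Delta v$ and $\bar\mu u=0$, then $\bar\mu\bar\mu^*\bar\mu v=0$. Hence $\bar\mu^*\bar\mu v=0$ and $u=\bar\mu\bar\mu^*v$. So $H^{p,q}_{\bar\mu}=0$. ∎

**Lemma 2.2.** *Let $M$ be closed. Let $a_i\in Z_r^p$ have degree $p+q$, and let $c_j\in Z_r^{n-p-r}$ have degree $2n-p-q-1$. Then the rank of $d_r^{p,q}$ is at least the rank of the matrix $\big(\int_M da_i\wedge c_j\big)$.*

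*Proof.* Let $a$ be a linear combination of the $a_i$ with $d_r[a]=0$. By (2), $da=u+db$ with $u\in G^{p+r+1}$ and $b\in G^{p+1}$. Both $u\wedge c_j$ and $b\wedge dc_j$ lie in $G^{n+1}=0$. Stokes' theorem gives $\int da\wedge c_j=0$ for all $j$. ∎

## 3. Universal upper bounds

**Lemma 3.1.** *Suppose $n\ge3$ and $J$ has rank $n$ at $x$. Then $H_x^{p,q}=0$ in the bidegrees*
$$(p,0)\ \text{with}\ p\ge1,\qquad (p,n)\ \text{with}\ p\le n-1,\qquad (n,1),\qquad(0,n-1).$$

*Proof.* Let $\phi^1,\dots,\phi^n$ be a basis of $\Lambda_x^{1,0}$, with dual contractions $\iota_j$. The forms $\sigma_j=\bar\mu\phi^j$ are linearly independent, and $\bar\mu=\sum_j\sigma_j\wedge\iota_j$.

If $u\in\Lambda_x^{p,0}$ and $\bar\mu u=0$, then all $\iota_ju$ vanish. So $u=0$ when $p\ge1$.

If $\xi\in\Lambda_x^{0,1}$ is nonzero and $\bar\mu(\phi^1\wedge\dots\wedge\phi^n\wedge\xi)=0$, then $\sigma_j\wedge\xi=0$ for all $j$. The $n$ independent forms $\sigma_j$ would then lie in $\xi\wedge\Lambda_x^{0,1}$, which has dimension $n-1$. So $\bar\mu$ is injective on $\Lambda_x^{n,1}$.

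Finally, $\bar\mu$ is a derivation that vanishes in total degree $2n-1$. It is therefore its own transpose, up to sign, for the wedge pairing. Thus $H_x^{p,q}$ is dual to $H_x^{n-p,n-q}$, which gives the remaining cases. ∎

**Proof of Theorem A(1).** Suppose $d_r:E_r^{p,q}\to E_r^{p',q'}$ is nonzero with $r\ge n-1$. Then $p\le n-1$ and $p'\ge1$, so Lemmas 2.1 and 3.1 give $q\le n-1$ and $q'\ge1$. As $q-q'=r-1\ge n-2$, we must have $q=n-1$ and $q'=1$. The same lemmas now give $p\ge1$ and $p'\le n-1$. Hence $r=p'-p\le n-2$, a contradiction. ∎

**Proof of Theorem B(1).** A nonzero differential outside the range (1) starts in row $n$ or ends in row $0$, so it has finite rank.

The only possible differentials with $r\ge n$ are $d_n^{0,n-1}$ and $d_n^{0,n}$. The image of the first is represented by exact $(n,0)$-forms $u$. These satisfy $\int u\wedge\bar u=0$ and so vanish.

For the second, represent a class in $E_1^{0,n}$ by $u\in A^{0,n}$ with $\bar\partial^*u=\bar\mu^*u=0$. The Hodge star acts by a constant on $A^{0,n}$, and $\bar\partial^*=-\star\partial\star$ and $\bar\mu^*=-\star\mu\star$. So $\partial u=\mu u=0$, whence $du=0$. All differentials therefore vanish on this class. ∎

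## 4. Generic structures

At a point, $\bar\mu$ is determined by the Nijenhuis map $N:\Lambda^2T^{0,1}\to T_{\mathbb C}/T^{0,1}$ induced by the Lie bracket. On $(1,0)$-forms it is minus the transpose of $N$.

Let $\mathcal T=\operatorname{Hom}(\Lambda^2\mathbb C^n,\mathbb C^n)$, with coordinates $N_{ab}^c$ for $a<b$. The group $\mathcal G=GL_n(\mathbb C)\times GL_n(\mathbb C)$ acts independently on source and target. The dimensions of the fibre cohomology groups $H^{p,q}(N)$ are $\mathcal G$-invariant and Zariski upper semicontinuous.

**Lemma 4.1.** *Let $\mathcal B\subset\mathcal T$ be a $\mathcal G$-invariant closed algebraic subset of complex codimension greater than $n$. On a closed $2n$-manifold, the structures whose Nijenhuis map avoids $\mathcal B$ at every point form a $C^1$-open and $C^\infty$-dense set.*

*Proof.* Openness is clear. For a fixed value $J_x$, the map from 1-jets of $J$ to Nijenhuis maps is affine and surjective [CPS, §2.2]. Stratify $\mathcal B$ by its iterated singular loci. Its preimage in the 1-jet bundle is then a finite union of submanifolds of real codimension greater than $2n$. Thom's jet transversality theorem gives density. ∎

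**Lemma 4.2.** *Let $0\le j\le n-2$. Let $\mathcal T'\subset\mathcal T$ be the subspace on which $N^c_{ab}=0$ unless $a,b,c>j$. A nonempty $\mathcal G$-invariant closed algebraic subset $\mathcal B$ that does not contain $\mathcal T'$ has codimension at least $(j+1)\binom{j+2}2$.*

*Proof.* Since $\mathcal G$ is connected, we may assume $\mathcal B$ irreducible. Let $\pi:\mathcal T\to\mathcal T'$ be the coordinate projection.

Multiplying $N_{ab}^c$ by $\lambda$ once for each index that is at most $j$ defines a one-parameter subgroup of $\mathcal G$. Its limit as $\lambda\to0$ is $\pi$. So $\pi(\mathcal B)\subset\mathcal B\cap\mathcal T'\ne\mathcal T'$, and $\pi|_{\mathcal B}$ is a submersion at no smooth point.

Let $P\subset\mathcal T^*$ be the span of the coordinates with $a,b,c>j$. We have shown that the conormal space $C\subset\mathcal T^*$ of $\mathcal B$ at any smooth point meets $P$ nontrivially. By invariance, so does $gC$ for every $g\in\mathcal G$. This is a closed condition, so it holds on the closure of the orbit of $C$ in the Grassmannian.

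By Borel's fixed point theorem, this closure contains a subspace $C_0$ fixed by the Borel subgroup that lowers the indices of the coordinates. The coordinates have distinct weights for the diagonal torus, so $C_0$ is spanned by coordinates. As $C_0\cap P\neq0$, it contains some $N_{ab}^c$ with $a,c\ge j+1$ and $b\ge j+2$.

Lowering first $a$, then $b$, then $c$ shows that $C_0$ contains every $N_{a'b'}^{c'}$ with $a'<b'\le j+2$ and $c'\le j+1$. Since $\dim C_0=\operatorname{codim}\mathcal B$, the lemma follows. ∎

**Proof of Theorem B(3).** Let $\mathcal B$ be the set of $N$ such that $H^{p,q}(N)\ne0$ for some $(p,q)$ with $|p-q|>k+j$.

Let $N_3:\Lambda^2\mathbb C^3\to\mathbb C^3$ be an isomorphism. The proof of Lemma 3.1 shows that its cohomology is concentrated in $|p-q|\le1$. Form the direct sum of the zero map in dimension $j$ and $k$ copies of $N_3$. This lies in $\mathcal T'$, and by the Künneth formula it does not lie in $\mathcal B$.

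By Lemma 4.2, $\operatorname{codim}\mathcal B>n$. Lemmas 4.1 and 2.1 give the vanishing statement. Since $d_r$ increases $p-q$ by $2r-1$, it can be nonzero only if $r\le k+j$.

For the last assertion, take the least $j\equiv n\pmod3$ with $j\ge(2n)^{1/3}-1$. Then $(j+1)\binom{j+2}2>n$ and $j<(2n)^{1/3}+2$. We obtain
$$\rho\le n/3+2j/3+1\le n/3+n^{1/3}+3,$$
where the first inequality follows from B(1) if $j\ge n$. ∎

## 5. Long differentials

### The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $B$ be $\mathbb R^n$ or $\mathbb T^n$. On $B\times\mathbb T^n$, with coordinates $(x,y)$, put $dz^j=dx^j+i\,dy^j$. Let $\beta^1,\dots,\beta^n$ be compactly supported complex 1-forms on $B$. For small $\varepsilon>0$, the forms
$$\phi^j=dz^j+\varepsilon\beta^j$$
span the $(1,0)$-forms of an almost complex structure $J_\varepsilon$.

The forms $\phi^j,dx^j$ are a coframe, so projection identifies $T^*B\otimes\mathbb C$ with $\Lambda^{0,1}$. As $d\phi^j=\varepsilon\,d\beta^j$, at each point we have
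$$\operatorname{rank}J_\varepsilon=\dim\operatorname{span}(d\beta^1,\dots,d\beta^n).\tag{3}$$

For $1\le r\le n-1$, an *$r$-collar* is an open set $V\cong(-1,1)\times\mathbb T^{n-1}$ in $B$, with coordinates $(t,s^1,\dots,s^{n-1})$, on which $\beta^j=t\,ds^j$ for $j\le r$. On $V\times\mathbb T^n$ put
$$\Theta=dz^{r+1}\wedge\dots\wedge dz^n\wedge ds^{r+1}\wedge\dots\wedge ds^{n-1}.$$

**Lemma 5.1.** *Let $V$ be an $r$-collar. For $g\in C_c^\infty(-1,1)$ there is a compactly supported $r$-form $a_g$ on $V\times\mathbb T^n$, linear in $g$, such that $da_g\in G^r$ and*
$$\int da_h\wedge a_g\wedge\Theta=C\int_{-1}^1h^{(r+1)}g\,dt\tag{4}$$
*with a constant $C\ne0$. In particular, this bilinear form has infinite rank.*

*Proof.* For fixed $\tau$, the form $\Phi(\tau)=\bigwedge_{j\le r}(dz^j+\varepsilon\tau\,ds^j)$ is closed. It is a polynomial of degree $r$ in $\tau$. Define
$$a_g=\int_{-1}^t g^{(r+1)}(\tau)\,\Phi(\tau)\,d\tau .$$
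The moments of $g^{(r+1)}$ of order at most $r$ vanish, so $a_g$ has compact support. Moreover
$$da_g=g^{(r+1)}(t)\,dt\wedge\phi^1\wedge\dots\wedge\phi^r\in G^r.$$

We have $\Phi(\tau)=\bigwedge_{j\le r}\big(\phi^j-\varepsilon(t-\tau)ds^j\big)$. Taylor's formula therefore gives
$$a_g\equiv(-\varepsilon)^r\,r!\,g(t)\,ds^1\wedge\dots\wedge ds^r$$
modulo the ideal generated by $\phi^1,\dots,\phi^r$. This ideal annihilates $da_h$. Hence $da_h\wedge a_g\wedge\Theta$ is a nonzero constant times
$$h^{(r+1)}g\;dt\wedge ds^1\wedge\dots\wedge ds^{n-1}\wedge dy^1\wedge\dots\wedge dy^n.$$
This proves (4). The right side of (4) is nondegenerate on $C_c^\infty(-1,1)$. ∎

### Inserting the model into a manifold

For $B=\mathbb R^n$, the functions $e^{z^j}$ identify $B\times\mathbb T^n$ with $(\mathbb C^*)^n$. The structure $J_\varepsilon$ is standard outside a compact subset of $(\mathbb C^*)^n$, so it extends to $\mathbb C^n$. After a dilation it can be inserted into any holomorphic coordinate ball. As $\varepsilon\to0$, the result converges smoothly to the original structure.

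Every almost complex structure is homotopic to one that has such a ball. Indeed, in a chart one replaces the matrix $J(x)$ by $J(\chi(x)x)$, where $\chi$ vanishes near $0$ and equals $1$ outside a small ball.

Finally, $\mathbb T^{n-1}$ embeds in $\mathbb R^n$ with trivial normal bundle. So $\mathbb R^n$ contains any finite number of disjoint copies of $[-2,2]\times\mathbb T^{n-1}$.

**Proof of Theorem B(2).** Choose the $\beta^j$ on $\mathbb R^n$ so that, for each $1\le r\le n-1$, there is an $r$-collar on which $\beta^j=0$ for $j>r$. Insert the model into $M$.

Let $(r,p,q)$ satisfy (1), and work over the $r$-collar. There $dz^j=\phi^j$ for $j>r$. Write $\Theta=\pm\Theta_1\wedge\Theta_2$, where $\Theta_1$ consists of $p$ of the factors $dz^j$ and $q-r$ of the factors $ds^j$. Both forms are closed, $\Theta_1\in G^p$, and $\Theta_2\in G^{n-p-r}$.

After extension by zero, $a_h\wedge\Theta_1\in Z_r^p$ has degree $p+q$, and $a_g\wedge\Theta_2\in Z_r^{n-p-r}$. By (4) and Lemma 2.2, $d_r^{p,q}$ has infinite rank. The case $(r,p,q)=(n-1,0,n-1)$, together with B(1), gives $\rho=n$. ∎

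**Proof of Theorem A(3).** Let $B=\mathbb T\times\mathbb T^{n-1}$, with coordinates $(t,s)$. Choose an immersion $w:\mathbb T\to\mathbb C$ with $w(t)=t$ for $|t|<1$. Put $\beta^j=w(t)\,ds^j$ for $j<n$, and $\beta^n=0$. By (3) the rank is $n-1$ everywhere. The preceding argument shows that $d_{n-1}^{0,n-1}\ne0$. ∎

**Proof of Theorem A(2).** We first construct maximally non-integrable structures that agree with a model over an $(n-1)$-collar.

On the torus, modify the last example by taking $\beta^n=e^{is^1}ds^2$. The forms $w'(t)\,dt\wedge ds^j$ and $ie^{is^1}ds^1\wedge ds^2$ are independent everywhere. By (3) the rank is $n$.

Now let $n\ge5$ and let $M$ be any closed manifold with a given homotopy class of structures. Insert a model with $\beta^j=t\,ds^j$ for $j<n$ and $\beta^n=e^{is^1}ds^2$ near the closure of a collar $V$. The resulting structure $J$ has rank $n$ on an open set $U$ containing $K=\overline V\times\mathbb T^n$.

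The non-surjective maps in $\mathcal T$ have codimension $\binom n2-n+1>n$. By Lemma 4.1, there are maximally non-integrable structures $J'$ arbitrarily close to $J$. Regard $J'$ as a small section of $\operatorname{Hom}(T^{0,1}_J,T_J^{1,0})$. Multiply this section by a fixed cutoff that vanishes on $K$ and equals $1$ outside a compact subset of $U$. Maximal rank is $C^1$-open, so the result is maximally non-integrable if $J'$ is close enough to $J$. It is homotopic to $J$ and equals $J$ on $K$.

In either case, apply Lemma 5.1 with $r=n-1$, so that $\Theta=dz^n$. The forms $a_h$ and $c_g=a_g\wedge dz^n$ have degrees $n-1$ and $n$, and their differentials lie in $G^{n-1}$.

By Lemma 3.1, $\bar\mu$ maps onto $A^{0,n-1}$ and onto $A^{0,n}$. If the $(0,n-1)$-component of $a_h$ is $\bar\mu b$ with $b\in A^{1,n-3}$, then $a_h-db\in G^1$. The same reasoning applies to $c_g$. So, after subtracting exact forms, both $a_h$ and $c_g$ lie in $Z^1_{n-2}$.

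This does not change $\int da_h\wedge c_g$. Equation (4) and Lemma 2.2, with $p=1$ and $r=q=n-2$, show that $d_{n-2}^{1,n-2}$ has infinite rank. ∎

## 6. Degeneration at $E_1$ without integrability

### Reduction to invariant forms

Call $v\in\mathbb C^m$ *Diophantine* if there are $c,\tau>0$ with $|k\cdot v|\ge c|k|^{-\tau}$ for all nonzero $k\in\mathbb Z^m$. Almost every real vector is Diophantine, and so is every vector with Diophantine real part. The condition is invariant under rational changes of basis.

Let $\mathfrak g=\mathfrak v\oplus\mathfrak z$ be a real Lie algebra with $\mathfrak z$ central and $[\mathfrak g,\mathfrak g]\subset\mathfrak z$. Suppose that $\mathfrak v$ and $\mathfrak z$ have bases with rational structure constants. After rescaling, the bracket is the curvature of a principal torus bundle $M$ over a torus, with fibre modelled on $\mathfrak z$ and base on $\mathfrak v$.

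This nilmanifold has a global frame spanning a copy of $\mathfrak g$, so its forms are $C^\infty(M)\otimes\Lambda\mathfrak g_{\mathbb C}^*$. An invariant almost complex structure is a subspace $W=T^{0,1}$ with $\mathfrak g_{\mathbb C}=W\oplus\overline W$. Its rank is the dimension of $([W,W]+W)/W$.

For integrable invariant structures on nilmanifolds, invariant forms compute Dolbeault cohomology [HST]. For non-integrable ones this can fail [CPS]. The next lemma gives a sufficient condition.

**Lemma 6.1.** *Suppose that $W$ contains*

* *a Diophantine vector $X_0\in\mathfrak z_{\mathbb C}$, and*
* *a vector $X_1$ with $[X_1,W]\subset W$ whose projection to $\mathfrak v_{\mathbb C}$ is Diophantine.*

*Then the inclusion of $\Lambda\mathfrak g^*_{\mathbb C}$ into the forms on $M$ induces an isomorphism on $E_r$ for all $r\ge1$.*

*Proof.* Write $C^\infty(M)=\mathbb C\oplus\mathcal C_1\oplus\mathcal C_0$. Here $\mathcal C_0$ consists of the functions with mean zero on each fibre, and $\mathcal C_1$ of the functions on the base with mean zero. Each summand is preserved by $\mathfrak g$. So the spaces $A_i=\mathcal C_i\otimes\Lambda\mathfrak g^*_{\mathbb C}$ are bigraded direct summands of the de Rham complex. It suffices to prove that $E_1(A_i)=0$ for $i=0,1$.

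Expand in Fourier series along the fibres for $i=0$, and on the base for $i=1$. On the mode $k\neq 0$, the vector field $X_i$ acts by $2\pi\sqrt{-1}\,k\cdot X_i$. The Fourier components of a smooth function decay faster than any power of $|k|$ in every $C^l$ norm. The Diophantine condition therefore makes $X_i$ bijective on $\mathcal C_i$.

The Lie derivative $\mathcal L_i=d\iota_{X_i}+\iota_{X_i}d$ equals $X_i\otimes1+1\otimes\nu_i$, where the coadjoint action $\nu_i$ is nilpotent. Since $[X_i,W]\subset W$, the operator $\nu_i$ preserves $W^\perp=\Lambda^{1,0}$, and hence each $G^p$. On $A_i$ the finite sum
$$\mathcal L_i^{-1}=\sum_{l\ge0}(-1)^lX_i^{-l-1}\otimes\nu_i^l$$
therefore preserves $G^p$. So does $\iota_{X_i}$, because $X_i\in W$.

The operator $h=\iota_{X_i}\mathcal L_i^{-1}$ satisfies $dh+hd=1$. If $a\in F^p$, then $ha$ and $dha=a-h\,da$ lie in $G^p$, so $ha\in F^p$. Thus $h$ contracts the associated graded complex, and $E_1(A_i)=0$. ∎

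### An algebraic criterion

Consider any complex Lie algebra $\mathfrak a$ of finite dimension with a subspace $W$. Let $G^p\subset\Lambda\mathfrak a^*$ be the $p$-th power of the ideal generated by $W^\perp$, and define $F$ as in §2. Call $(\mathfrak a,W)$ *degenerate* if its spectral sequence degenerates at $E_1$.

Pairs with $\mathfrak a$ abelian are degenerate. So are direct sums of degenerate pairs. To see this, put $\widetilde F^w\Lambda^k=G^{w-k}\cap\Lambda^k$. By décalage, $E_r(F)\cong E_{r+1}(\widetilde F)$ for $r\geq1$, up to reindexing [CW, Lemma 3.6]. For a direct sum, $\widetilde F$ is the tensor product filtration, and the Künneth formula applies.

**Lemma 6.2.** *Suppose that $\mathfrak a=\mathbb CX\oplus W'\oplus Q$ and $W=\mathbb CX\oplus W'$, with*
$$[W',W']\subset Q,\qquad[W'+Q,Q]=0,\qquad[X,W']\subset W',\qquad[X,Q]\subset Q.$$
*Then $(\mathfrak a,W)$ is degenerate.*

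*Proof.* Let $x$ be the closed 1-form dual to $X$. Grade $\Lambda'=\Lambda(W'\oplus Q)^*$ by the number of factors from $Q^*=W^\perp$, and denote homogeneous components by subscripts. For $u\in\Lambda'$ we have $du=\kappa u+x\wedge Du$. The hypotheses say that $\kappa$ lowers this grading by exactly one and that $D$ preserves it.

Let $a=u+x\wedge v$ with $u,v\in\Lambda'$, and suppose that $da=\kappa u+x\wedge(Du-\kappa v)$ lies in $G^p$. Then $\kappa u_j=0$ and $Du_j=\kappa v_{j+1}$ for all $j<p$. Also $\kappa v_0=0$. Hence
$$z=\sum_{j<p}u_j+x\wedge\sum_{j\le p}v_j$$
is closed, and $a-z\in G^p$. So every exact form in $G^p$ has a primitive in $G^p$. By (2), all $d_r$ with $r\ge1$ vanish. ∎

### Proof of Theorem C: all $n\ge4$

Let $\mathfrak v=\mathbb R^{2n-2}$ carry the form $\omega=dx^1\wedge dx^2+dx^3\wedge dx^4$. Let $\mathfrak z$ have basis $c_1,c_2$, and set $[u,v]=\omega(u,v)c_1$. The manifold $M$ is a 5-dimensional Heisenberg nilmanifold times a $(2n-5)$-torus.

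Choose a real Diophantine vector $e_1\in\mathfrak v$. It does not lie in $\ker\omega$. So it extends to a real basis
$$e_1,f_1,e_2,f_2,\ u_1,v_1,\dots,u_{n-3},v_{n-3}$$
in which the only nonzero pairings are $\omega(e_j,f_j)=-\omega(f_j,e_j)=1$. Put
$$X_0=c_1+ic_2,\qquad X_1=e_1+ie_2,$$
$$W'=\operatorname{span}\big(X_0,\ f_1+if_2,\ e_1+u_1+iv_1,\ u_j+iv_j\ (2\le j\le n-3)\big),$$
$$Q=\operatorname{span}(c_1,\ f_2,\ v_1,\ u_1,\dots,u_{n-3}),\qquad W=\mathbb CX_1\oplus W'.$$

The real and imaginary parts of the $n$ generators of $W$ form a basis of $\mathfrak g$. So $W$ defines an almost complex structure. It has rank one, because $[W,W]=\mathbb Cc_1$ is not contained in $W$.

Directly from the definitions, $\mathfrak g_{\mathbb C}=W\oplus Q$ and
$$[X_1,W']=0,\qquad [W',W']=[X_1,Q]=\mathbb Cc_1\subset Q,\qquad[W'+Q,Q]=0.$$
Both $X_0$ and $X_1$ are Diophantine. Lemmas 6.1 and 6.2 show that invariant forms compute $E_1$ and that $\rho=1$. ∎

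### Proof of Theorem C: maximal rank

Write $n=\sum_ik_i^2$ with positive integers $k_i$ such that
$$\ell:=n-\sum_i(3k_i+2)\ge1.$$
For $n=16$, take the single term $k_1=4$. For $n\ge51$, use Lagrange's four-square theorem. Then $\sum k_i\le2\sqrt n$, so $\ell\ge n-6\sqrt n-8>0$.

Let $\mathfrak h_i=\mathfrak v_i\oplus\mathfrak c_i$ be the real Lie algebra underlying the free 2-step complex Lie algebra $\mathbb C^{k_i+1}\oplus\Lambda^2\mathbb C^{k_i+1}$, with its standard rational structure. Then
$$\mathfrak v_{i,\mathbb C}=V_i\oplus\overline V_i,\qquad\mathfrak c_{i,\mathbb C}=\Lambda^2V_i\oplus\Lambda^2\overline V_i,\qquad[V_i,\overline V_i]=0.$$
Put $\mathfrak v=\bigoplus\mathfrak v_i$, $\mathfrak c=\bigoplus\mathfrak c_i$, $\mathfrak z=\mathfrak c\oplus\mathbb R^\ell$ and $\mathfrak g=\mathfrak v\oplus\mathfrak z$. With $m=\dim\mathfrak v=\sum(2k_i+2)$ and $\delta=\sum k_i$, we have
$$n=m+\delta+\ell,\qquad\dim\mathfrak z=n+\delta+\ell=m+2\delta+2\ell,\qquad\dim\mathfrak g=2n.$$

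Choose $\xi=\sum\xi_i$, with $\xi_i\in V_i$, whose real part is Diophantine in $\mathfrak v$. Each $\xi_i$ is then nonzero. Write $V_i=\mathbb C\xi_i\oplus V_i'$ and $L_i=\xi_i\wedge V_i$. Lemma 6.2 applies with
$$X=\xi_i,\qquad W'=V_i'\oplus\overline V_i\oplus L_i,\qquad Q=\Lambda^2V_i'\oplus\Lambda^2\overline V_i.$$
So each pair $(\mathfrak h_{i,\mathbb C},\ \mathfrak v_{i,\mathbb C}\oplus L_i)$ is degenerate.

The space $L=\bigoplus L_i=[\xi,\mathfrak v_{\mathbb C}]$ has dimension $\delta$, and $L\cap\overline L=0$. Choose $\ell$ vectors in $\mathfrak z_{\mathbb C}$, with span $P$, such that

* the first vector, $X_0$, is Diophantine;
* $\mathfrak z_{\mathbb C}=\mathfrak c_{\mathbb C}\oplus P$;
* the sum $L+\overline L+P+\overline P$ is direct.

Each condition holds for almost every choice. The last sum is the complexification of a real subspace of codimension $m$ in $\mathfrak z$. Let $S$ be a real isomorphism from $\mathfrak v$ onto a complement of that subspace, and define
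$$W=L\oplus P\oplus\{v+\sqrt{-1}\,Sv:\ v\in\mathfrak v_{\mathbb C}\}.$$

Then $\dim W=n$ and $W+\overline W=\mathfrak g_{\mathbb C}$, so $W$ defines an almost complex structure. Since $[W,W]=\mathfrak c_{\mathbb C}$ and $W+\mathfrak c_{\mathbb C}=\mathfrak g_{\mathbb C}$, it is maximally non-integrable.

Lemma 6.1 applies with $X_0$ and $X_1=\xi+\sqrt{-1}\,S\xi$, because $[X_1,W]=L\subset W$.

Finally, the map that sends $v\in\mathfrak v_{\mathbb C}$ to $v+\sqrt{-1}\,Sv$ and fixes $\mathfrak z_{\mathbb C}$ is a Lie algebra automorphism. It gives an isomorphism of pairs
$$\bigoplus_i(\mathfrak h_{i,\mathbb C},\ \mathfrak v_{i,\mathbb C}\oplus L_i)\ \oplus\ (P,P)\ \cong\ (\mathfrak g_{\mathbb C},W).$$
All summands are degenerate. Hence $\rho=1$. ∎

## 7. Harmonic representatives

Let $M$ be closed and almost Hermitian, with $\bar\mu$ of constant rank in each bidegree. Then $H^{p,q}_{\bar\mu}$ is the space of smooth sections of a vector bundle. The metric identifies this bundle with $\ker\bar\mu\cap\ker\bar\mu^*\subset\Lambda^{p,q}$ [CW, Theorems 4.13 and 4.14].

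Let $D=\bar\partial_{\bar\mu}$ be the differential operator induced by $\bar\partial$ on these bundles. Its cohomology is $H_{\rm Dol}$, and by definition $\mathcal H_{\bar\partial_{\bar\mu}}=\ker D\cap\ker D^*$.

### Proof of Theorem D: the positive cases

The cases $q=0,n$ follow from [CW, Proposition 4.10].

For $q\le1$ there is no image of $\bar\mu$ in $\Lambda^{p,q}$. So $D:H^{p,0}_{\bar\mu}\to H^{p,1}_{\bar\mu}$ is the restriction of $\bar\partial$ to $\ker\bar\mu$. Its symbol at a real covector $\xi\neq0$ is exterior multiplication by $\xi^{0,1}$, which is injective on $(p,0)$-forms. Hence $D^*D$ is elliptic on $H_{\bar\mu}^{p,0}$.

Let $\alpha\in H^{p,1}_{\bar\mu}$ be $D$-closed. The form $D^*\alpha$ is orthogonal to $\ker D=\ker D^*D$. So $D^*\alpha=D^*Du$ for a smooth $u$, and $\alpha-Du$ is harmonic. ∎

### Proof of Theorem D: the counterexample

It suffices to find, in each of the stated bidegrees, a $C^\infty$-limit $v$ of $D$-exact elements that is not $D$-exact. Such a $v$ is $D$-closed and, for every metric, orthogonal to $\ker D^*$. If $v=h+Du$ with $h$ harmonic, then $\|h\|^2=\langle v,h\rangle=0$, and $v$ would be exact.

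**The manifold.** Let $n\ge3$ and let $\alpha$ be a Liouville number. Choose integers $2\le a_1<a_2<\cdots$ and $c_j$ such that $b_j=a_j\alpha-c_j$ satisfies $0<|b_j|<a_j^{-j}$.

On $\mathbb R\times\mathbb C^{n-2}$, with coordinates $(w,\zeta)$, let $\Gamma$ be the lattice on which $w+\alpha\operatorname{Re}\zeta^1$ and all $\operatorname{Re}\zeta^k,\operatorname{Im}\zeta^k$ are integers. The functions
$$\chi_j=\exp\big(2\pi i(a_jw+b_j\operatorname{Re}\zeta^1)\big)$$
are distinct characters of the quotient torus.

Let $Y$ be the Heisenberg 3-manifold, with invariant coframe $dx,dy,\eta$ and $d\eta=dx\wedge dy$. Put $M=Y\times\big((\mathbb R\times\mathbb C^{n-2})/\Gamma\big)$, with $(1,0)$-forms
$$\phi^1=dx+i\,dw,\qquad\phi^2=dy+i\eta,\qquad d\zeta^1,\dots,d\zeta^{n-2}.$$
Then $\bar\mu\phi^2=\frac i4\bar\phi^1\wedge\bar\phi^2$, and $\bar\mu$ kills the other generators. So $\bar\mu$ has constant rank in each bidegree, and
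$$H_{\bar\mu}=C^\infty(M)\otimes\Lambda''\otimes H'.$$
Here $\Lambda''$ is the exterior algebra on the $d\zeta^k,d\bar\zeta^k$, and $H'$ is the $\bar\mu$-cohomology of $\Lambda(\phi^1,\phi^2,\bar\phi^1,\bar\phi^2)$. Its dimensions in bidegrees $(p',0),(p',1),(p',2)$ are
$$(1,2,0),\quad(1,4,1),\quad(0,2,1)\qquad\text{for }p'=0,1,2.\tag{5}$$
Fix an inner product on $H'$ for which distinct bidegrees are orthogonal. Declare the monomials of $\Lambda''$ orthonormal.

**The operator on Fourier modes.** For $e\in\Lambda''\otimes H'$ we have $D(\chi_je)=\chi_jD_je$, where
$$D_j(\gamma\otimes h)=\pi i\,b_j\,(d\bar\zeta^1\wedge\gamma)\otimes h+(-1)^{|\gamma|}\gamma\otimes D_j'h,\qquad D_j'=\bar\partial+2\pi i\,a_j(dw)^{0,1}\wedge{}.\tag{6}$$

Fix $0\le p\le n$ and $2\le q\le n-1$. Write $p=p'+p''$ with $0\le p'\le2$ and $0\le p''\le n-2$. In each triple in (5), the middle number exceeds the sum of the other two. So there is a unit vector $h_j\in H'$ of bidegree $(p',1)$ that lies in $\ker D_j'$ and is orthogonal to $\operatorname{im}D_j'$.

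Since $q-2\le n-3$, there is a monomial $\gamma\in\Lambda''$ of bidegree $(p'',q-2)$ that does not contain $d\bar\zeta^1$. Define
$$v=\sum_jD(\chi_j\,\gamma\otimes h_j)=\sum_j\pi i\,b_j\,\chi_j\,(d\bar\zeta^1\wedge\gamma)\otimes h_j.$$
The $C^l$ norm of the $j$-th term is $O(a_j^{l-j})$. So the series converges in $C^\infty$, and $v\in H_{\bar\mu}^{p,q}$ is a limit of exact elements.

**The element $v$ is not exact.** Suppose $v=Du$. Put $\hat u_j=\int_M\bar\chi_j\,u\in\Lambda''\otimes H'$, using the invariant probability measure. The operator $D$ has constant coefficients in the invariant frame, whose vector fields are divergence free. Integration by parts therefore gives
$$D_j\hat u_j=\pi i\,b_j\,(d\bar\zeta^1\wedge\gamma)\otimes h_j.$$
Take the inner product with $(d\bar\zeta^1\wedge\gamma)\otimes h_j$. The second term of (6) contributes nothing, because $h_j\perp\operatorname{im}D_j'$. We obtain
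$$\pi i\,b_j\,\langle\hat u_j,\gamma\otimes h_j\rangle=\pi i\,b_j.$$
Since $b_j\ne0$, it follows that $|\hat u_j|\ge1$ for every $j$. This contradicts Bessel's inequality. ∎
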